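\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mthm}{Main Theorem}
\newtheorem*{mcor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Case}[1]{\medskip\noindent\emph{Case} #1\par\nopagebreak\smallskip}
\newcommand{\Subcase}[1]{\medskip\emph{Subcase} #1\par\nopagebreak\smallskip}

\begin{document}

\title[Block-transitive Steiner designs]
{The Classification of Block-transitive\\ Steiner $4$- and $5$-Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 51E10; Secondary 05B05, 20B25}
\keywords{Steiner designs, block-transitive group of automorphisms,
$2$-homogeneous permutation group, Witt designs}

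\begin{abstract}
Huber showed that the non-trivial flag-transitive Steiner $4$- and
$5$-designs are the Witt designs on $11$, $12$, $23$ and $24$ points.
We prove that transitivity on blocks already forces this conclusion,
and we determine all block-transitive groups of automorphisms. Together
with known non-existence results for $t\geq 6$, this completes the
classification of the block-transitive Steiner $t$-designs for every
$t\geq 4$. The proof depends on the classification of the finite doubly
transitive permutation groups and needs no computer calculations.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{Steiner $t$-design}, or \emph{$t$-$(v,k,1)$ design}, is a pair
$\D=(X,\B)$ in which $X$ is a set of $v$ \emph{points} and $\B$ is a set
of $b$ subsets of $X$ of size $k$, the \emph{blocks}, such that any $t$
points lie in exactly one block. It is \emph{non-trivial} if $t<k<v$.
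A \emph{flag} is a pair $(x,B)$ with $x\in B\in\B$. A group
$G\leq\Aut(\D)$ is \emph{block-transitive} or \emph{flag-transitive} if
it has a single orbit on blocks or on flags, respectively. The same
terms are applied to $\D$ when such a group exists.

The flag-transitive case is settled for $t\geq4$. Huber~\cite{Hu4} proved
that the only non-trivial flag-transitive Steiner $4$-designs are the
Witt designs on $11$ and $23$ points, with the groups $M_{11}$ and
$M_{23}$. He dealt with $t=5$ and $t=6$ in~\cite{HuCensus}.

Under the weaker assumption of block-transitivity, the known results
are complete only for large $t$. Cameron and Praeger~\cite{CP} proved
that there is no non-trivial example with $t\geq 8$, and
Huber~\cite{Hu7} excluded $t=7$. For $t=6$, Huber~\cite{Hu6} left only
certain groups $P\Gamma L(2,p^e)$ with $p\in\{2,3\}$, and these were
recently eliminated by Wang, Huang and Liu~\cite{WHL}. For $t=4$ and
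$t=5$, where examples exist, Huber~\cite{HuAff} excluded the groups of
affine type, apart from the subgroups of $A\Gamma L(1,q)$ when $t=4$.
Other work makes additional assumptions, such as $k\mid v$
(see~\cite{HHS} and the references there) or primitivity on
blocks~\cite{Zhang}. To our knowledge, the one-dimensional affine case
for $t=4$ and the almost simple case for $t=4,5$ have remained open.
The purpose of this paper is to settle them.

\begin{mthm}
Let $\D$ be a non-trivial Steiner $t$-design with $t\in\{4,5\}$. A group
$G\leq\Aut(\D)$ is block-transitive precisely in the following cases:
\begin{enumerate}
\item[(1)] $\D$ is the Witt $4$-$(11,5,1)$ design, and $G\cong M_{11}$;
\smallskip
\item[(2)] $\D$ is the Witt $4$-$(23,7,1)$ design, and $G\cong M_{23}$ or
$G$ is a Frobenius group of order $23\cdot 11$;
\smallskip
\item[(3)] $\D$ is the Witt $5$-$(12,6,1)$ design, and $G\cong M_{12}$ or
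$G$ is a point-transitive group isomorphic to $PSL(2,11)$;
\smallskip
\item[(4)] $\D$ is the Witt $5$-$(24,8,1)$ design, and $G\cong M_{24}$ or
$G\cong PSL(2,23)$.
\end{enumerate}
\end{mthm}

The Frobenius group in (2) is regular on blocks, so it is not
flag-transitive, and the theorem of~\cite{Hu4} follows. Adding the
results for $t\geq6$ quoted above~\cite{CP,Hu6,Hu7,WHL}, we obtain:

\begin{mcor}
The four Witt designs of the Main Theorem are the only non-trivial
block-transitive Steiner $t$-designs with $t\geq4$.
\end{mcor}

As in~\cite{Hu4}, we go through the doubly transitive groups. We take
from~\cite{Hu4,HuAff} the use of subgroups fixing $t$ points, in
particular of field automorphisms, and we adapt the arguments given
there for the linear and symplectic groups. The main new difficulty is
that the stabilizer of a block need not be transitive on that block,
and may even be trivial. We make up for this by counting invariant
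configurations inside a block. (A count of the blocks fixed by an
involution is also used in~\cite[Lemma~3.5]{WHL}.) The hardest case is
$t=5$ with $PSL(2,q)$ and $q\equiv3\pmod4$. There we reduce to five
possible orders of the block stabilizer, and solve the resulting
Diophantine equations by comparing congruences with size estimates, in
the spirit of Runge's method.

\section{Definitions and Preliminary Results}\label{prelim}

From now on, $\D=(X,\B)$ is a non-trivial Steiner $t$-design with
$t\in\{4,5\}$. We write $(n)_j=n(n-1)\cdots(n-j+1)$, and $G_B$ denotes
the setwise stabilizer of a block $B$ in a group $G$. Any $j\leq t$
points lie in exactly $\lambda_j=(v-j)_{t-j}/(k-j)_{t-j}$ blocks. Two
parameters will be used constantly:
\[m=k-t+1\qquad\text{and}\qquad\mu=\lambda_{t-1}.\]

\begin{lem}\label{par}
The following hold.
\begin{enumerate}
\item[(a)] $v-t+1=\mu m$, $\;b=(v)_t/(k)_t$, and $m+1\mid\mu(\mu-1)$.
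\item[(b)] $v\geq(t+1)m$ and $\mu\geq m+1\geq3$.
\item[(c)] $m<\sqrt v-\frac12$ and $k<\sqrt v+\frac72$.
\end{enumerate}
\end{lem}

\begin{proof}
The divisibility in (a) says that $\lambda_{t-2}=\mu(\mu m+1)/(m+1)$ is
an integer. Part (b) consists of the bounds of Tits and Cameron
(see~\cite{Cam} or~\cite[Prop.~4]{Hu4}). They give
$m(m+1)\leq v-3$, and hence (c).
\end{proof}

\begin{prop}[Witt~\cite{Witt1,Witt2}]\label{witt}
Up to isomorphism there is exactly one $t$-$(v,k,1)$ design for each of
$(t,v,k)=(4,11,5)$, $(5,12,6)$, $(4,23,7)$, $(5,24,8)$. Its automorphism
group is the simple group $M_v$. There is no $4$-$(18,6,1)$ design.
\end{prop}

\begin{prop}[{Cameron and Praeger~\cite[Thm.~2.1]{CP}}]\label{hom}
A block-transitive group $G\leq\Aut(\D)$ is $2$-homogeneous on $X$.
\end{prop}

By~\cite{Kan69} and the classification of the finite doubly transitive
groups (see~\cite{Kan85} or~\cite[Sect.~7.7]{DM}), a $2$-homogeneous
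group $G$ of degree $v$ is of one of two types.

\smallskip
{\bf (A) Affine Type:} $X$ is a vector space of order $v=p^d$ with $p$
prime, and $G$ is a subgroup of $AGL(d,p)$ containing the translations.

\smallskip
{\bf (B) Almost Simple Type:} $G$ is $2$-transitive and
$N\leq G\leq\Aut(N)$, where the simple group $N$ is one of the following:
\begin{enumerate}
\item[(1)] $A_v$;
\item[(2)] $PSL(d,q)$, $d\geq2$, with $v=(q^d-1)/(q-1)$;
\item[(3)] $PSU(3,q)$, $q\geq3$, with $v=q^3+1$;
\item[(4)] $Sz(q)$, $q\geq8$, with $v=q^2+1$, or $Re(q)$, $q\geq27$, with
$v=q^3+1$;
\item[(5)] $Sp(2d,2)$, $d\geq3$, with $v=2^{2d-1}\pm2^{d-1}$;
\item[(6)] $M_v$ with $v=11,12,23,24$, or $PSL(2,11)$ with $v=11$, or
$M_{11}$ with $v=12$; here $G=N$;
\item[(7)] $A_7$, $M_{22}$, $PSL(2,8)$, $HS$, $Co_3$, with
$v=15$, $22$, $28$, $176$, $276$, respectively.
\end{enumerate}
The standard properties of these groups that we use can be found
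in~\cite{Atlas,DM,Hup,Suz,Ward}.

\begin{prop}[{Huber~\cite[Main Theorem]{HuAff}}]\label{aff5}
No non-trivial Steiner $5$-design has a block-transitive group of
automorphisms of affine type.
\end{prop}

In the next three lemmas, $G\leq\Aut(\D)$ is block-transitive and $B$ is
a block.

\begin{lem}\label{fix}
The following hold.
\begin{enumerate}
\item[(a)] If $g\in G$ maps $t$ points of $B$ into $B$, then $g\in G_B$.
\item[(b)] Let $U\leq G$ fix $t$ points of a set $Y\subseteq X$, and let
every point outside $Y$ lie in a $U$-orbit of length at least $\sqrt v$.
Then the block through these $t$ points is contained in $Y$.
\item[(c)] Every prime $\ell>k$ dividing $(v-2)(v-3)$ divides $|G|$.
\end{enumerate}
\end{lem}

\begin{proof}
Two blocks with $t$ common points are equal, which gives (a). In (b) the
block is $U$-invariant by (a), and it has only $k-t<\sqrt v$ further
points. In (c), $\ell$ divides $b$, and $b$ divides $|G|$.
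\end{proof}

Part (a) will often be used without reference.

\begin{lem}\label{count}
Let $\mathcal S$ be a $G$-invariant set of $j$-subsets of $X$, or of
ordered $j$-tuples of distinct points, where $j\leq t$. Then $B$ contains
exactly $|\mathcal S|\,(k)_j/(v)_j$ members of $\mathcal S$.
\end{lem}

\begin{proof}
All blocks contain the same number $c$ of members, and
$cb=|\mathcal S|\lambda_j$.
\end{proof}

\begin{lem}\label{inv}
Let $\I$ be a set of involutions of $G$ which is closed under
conjugation, and suppose that each of them has exactly $f$ fixed points.
For $g\in\I\cap G_B$, let $f_g$ be the number of fixed points of $g$ in
$B$. Then, summing over $\I\cap G_B$,
\begin{align*}
b\sum_g(k-f_g)(k-f_g-2)&=|\I|\,(v-f)(v-f-2)&&\text{if }t=4,\\
b\sum_gf_g(k-f_g)(k-f_g-2)&=|\I|\,f(v-f)(v-f-2)&&\text{if }t=5.
\end{align*}
In particular, if $t=4$ or $f\geq1$, then
\begin{equation}\label{invineq}
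b\,|\I\cap G_B|\,(m+1)(m+3)\geq|\I|\,(v-f)(v-f-2).
\end{equation}
\end{lem}

\begin{proof}
For $t=4$, count the triples $(g,y,z)$ where $g\in\I$ and $y,z$ lie in
different $2$-cycles of $g$. The block through $y,y^g,z,z^g$ is fixed by
$g$, and by block-transitivity all blocks arise equally often. For
$t=5$, add a fixed point of $g$ to the triple. Finally, each summand is
at most $k(k-2)=(m+1)(m+3)$ if $t=4$, and at most
$f(k-1)(k-3)=f(m+1)(m+3)$ if $t=5$.
\end{proof}

\begin{rem}\label{div}
Our counts lead to equations $R(\mu m+1)=Q(m)$, where $R$ is a positive
integer and $Q$ is a polynomial with integer coefficients and constant
term $\gamma$. Reducing modulo $m$, we find an integer $n$ with
\[R=\gamma+nm\qquad\text{and}\qquad R\mu+n=\frac{Q(m)-\gamma}{m}.\]
\end{rem}

We close with the subgroups of $PSL(2,q)$, acting on the projective line
(see~\cite[II.8.27]{Hup}, and~\cite[Lemmas~11 and~12]{Hu4} for the
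orbits). A \emph{subline} is an image of $PG(1,q_0)$ under $PGL(2,q)$,
where $GF(q_0)$ is a subfield of $GF(q)$.

\begin{lem}\label{dickson}
Let $q=p^e$ be odd. Every subgroup of $PSL(2,q)$ is one of the following:
\begin{enumerate}
\item[(i)] cyclic of order $c$ or dihedral of order $2c$, where
$c\mid\frac{q\pm1}2$;
\item[(ii)] a group $E\rtimes C$ fixing a point, where $E\neq1$ is an
elementary Abelian $p$-group, and $C$ is cyclic of order dividing both
$|E|-1$ and $\frac{q-1}2$;
\item[(iii)] $A_4$, $S_4$ or $A_5$;
\item[(iv)] $PSL(2,q_0)$ or $PGL(2,q_0)$ for a subfield $GF(q_0)$. Here one
orbit is a subline, and all other orbits have length at least
$q_0(q_0-1)$.
\end{enumerate}
A cyclic subgroup or a $p$-subgroup is semi-regular outside its set of
fixed points.
\end{lem}

\section{Proof of the Main Theorem}

The listed groups are block-transitive. The group $M_v$ is
$t$-transitive. The Frobenius group of order $253$ is regular on the
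$253$ blocks, since no element of order $11$ or $23$ leaves a $7$-subset
invariant. The point-transitive subgroups $PSL(2,11)$ of $M_{12}$ form
one conjugacy class, as do the subgroups $PSL(2,23)$ of $M_{24}$, and the
two $5$-designs are classically constructed as single orbits of these
groups (see~\cite{Atlas} and~\cite[Ch.~IV]{BJL}).

For the converse, {\bf let $G\leq\Aut(\D)$ be block-transitive and let
$B$ be a block}. By Proposition~\ref{hom}, $G$ is of type (A) or (B).

\subsection{Groups of Automorphisms of Affine Type}\hfill

\smallskip
By Proposition~\ref{aff5} we have $t=4$. Thus $k=m+3$ and $v=\mu m+3$.

\Case{$p=2$.}
Choose $B$ to contain an affine plane $\{0,a,c,a+c\}$. Then $B+a=B$. Let
$y,z\in B$ with $y+z\notin\{0,a\}$. The translation by $y+z$ preserves
the $4$-subset $\{y,y+a,z,z+a\}$ of $B$, so it preserves $B$. Hence $B$
is a subspace, and every block is an affine subspace. But then each
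block through three points $x,y,z$ contains $x+y+z$. This gives
$\mu=1$, a contradiction.

\Case{$p>2$.}
The $v(v-1)$ triples $(y-a,y,y+a)$ with $a\neq0$ form a $G$-invariant
set. By Lemma~\ref{count}, $B$ contains $R=(k)_3/(v-2)$ of them. The
number $R$ is even, since triples can be reversed. We have
$R(\mu m+1)=(m+1)(m+2)(m+3)$, and Remark~\ref{div} gives
\[R=6+nm,\qquad R\mu+n=m^2+6m+11.\]
Note that $nm$ is even, and that $\mu m=v-3$ is even.

If $n=0$, then $6\mu=(m+3)^2+2$. This makes both $m$ and $\mu$ odd, which
is impossible.

If $n<0$, then $(R,m)=(2,2)$, $(2,4)$ or $(4,2)$. The first pair gives
$2\mu=29$. The others give $(v,k)=(107,7)$ and $(17,5)$. In both cases
$v$ is prime and $b>v(v-1)\geq|G|$, a contradiction.

If $n>0$, then $\mu\geq m+1$ forces $n=1$ and $m\leq4$. Now $m=2$ gives
$8\mu=26$, so $m=4$, $\mu=5$ and $(v,k)=(23,7)$. By
Proposition~\ref{witt}, $\D$ is the Witt design. The group
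$G\leq AGL(1,23)$ has order divisible by $b=253$. It lies in $M_{23}$,
whereas $AGL(1,23)$ contains odd permutations. So $|G|=253$, as in part
(2) of the Main Theorem.

\subsection{Groups of Automorphisms of Almost Simple Type}\hfill

\smallskip
We first remove some small groups by Lemma~\ref{fix}\,(c). In each entry
of the following table, the prime $\ell$ divides $(v-2)(v-3)$, exceeds
$\sqrt v+\frac72$, and does not divide $|\Aut(N)|$.
\[
\begin{array}{l|r|r||l|r|r}
N&v&\ell&N&v&\ell\\ \hline
A_7&15&13&Sp(8,2)&136&67\\
M_{22}&22&19&HS&176&173\\
PSL(2,8),\,PSU(3,3),\,Sp(6,2)&28&13&Co_3&276&137\\
Sp(6,2)&36&17&PSU(3,8)&513&73\\
PSU(3,4),\,Sz(8)&65&31&PSU(3,11)&1332&443\\
Sp(8,2)&120&59&PSU(3,17)&4914&307\\
PSU(3,5)&126&41&&&
\end{array}
\]
This disposes of (B)(7). Also $N\neq A_v$, since otherwise every
$k$-subset would be a block.

\Case{$N=PSL(2,q)$, $v=q+1$, $q=p^e$.}
Put $H=N_B$ and $h=|H|$. The number $h$ does not depend on $B$. The group
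$N$ has one class $\I$ of involutions. They have $f=1$, $2$ or $0$ fixed
points according as $q$ is even, $q\equiv1$ or $q\equiv3\pmod4$. In each
case $|\I|(v-f)=|N|$.

\Subcase{$t=4$, $q$ even.}
Here $N=PGL(2,q)$. Given four distinct points $w,x,y,z$ of $B$, some
element of $N$ interchanges $w$ with $x$ and $y$ with $z$. (If $w=\infty$
and $x=0$, take $u\mapsto yz/u$.) This element lies in $H$. Since
$k\geq5$, products of two such elements show that the two-point
stabilizer $H_{wx}$ is transitive, hence regular, on $B\setminus\{w,x\}$.

Choose coordinates with $(w,x,y)=(\infty,0,1)$. Then
$B\setminus\{w,x\}$ is the subgroup of order $k-2$ of $GF(q)^*$. So the
cross-ratio of any four points of any block lies in this subgroup. Every
element of $GF(q)\setminus\{0,1\}$ occurs as such a cross-ratio. Hence
$k=q+1$, a contradiction.

\Subcase{$t=4$, $q$ odd.}
As $\mu m=q-2$, both $\mu$ and $m$ are odd, and $k$ is even.
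Lemma~\ref{inv} gives
\begin{equation}\label{t4}
\sum_{g\in\I\cap H}(k-f_g)(k-f_g-2)=\frac{(k)_4\,(q-1-f)}{2(q-2)}.
\end{equation}

We claim that $\nu=|\I\cap H|$ is at most $\max\{15,2k\}$. In case (i) of
Lemma~\ref{dickson} we have $\nu\leq c+1\leq k+1$. In case (ii),
$\nu\leq|E|\leq k$, and in case (iii), $\nu\leq15$. In case (iv), $B$ is
not contained in the subline. Otherwise $q_0<q$, and by
block-transitivity all cross-ratios would lie in $GF(q_0)$. So
$k\geq q_0(q_0-1)$ and $\nu\leq q_0^2\leq2k$. This proves the claim.

If $k\geq8$, then $q-2\geq30$, and~\eqref{t4} yields
$\nu\geq\frac{29}{60}(k-1)(k-3)>2k$, contrary to the claim. Hence $k=6$.
Since $q-1-f$ is prime to $q-2$, equation~\eqref{t4} shows that
$q-2=3\mu$ divides $180$. By Lemma~\ref{par}, the odd number $\mu$
satisfies $\mu>3$ and $4\mid\mu(\mu-1)$. Thus $\mu=5$, and $\D$ is a
$4$-$(18,6,1)$ design, contrary to Proposition~\ref{witt}.

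\medskip
In the remaining three subcases $t=5$, so that
\[k=m+4,\qquad q-3=\mu m,\qquad q-2=\mu m+1.\]

\Subcase{$t=5$, $q$ even.}
Now $k$ is odd and $k\geq7$, so the fixed point of every involution of
$H$ lies in $B$. With $\nu=|\I\cap H|$, Lemma~\ref{inv} gives
$\nu(k-1)(k-3)=(k)_5/(q-3)$, that is,
\[\nu\mu=k(k-2).\]
Suppose that a point of $B$, say $\infty$, is fixed by an involution
$u\mapsto u+a$ of $H$. Let $y,z\in B\setminus\{\infty\}$ with
$y+z\notin\{0,a\}$. The translation by $y+z$ preserves
$\{\infty,y,y+a,z,z+a\}$, so it lies in $H$. Thus the translations in $H$
are regular on $B\setminus\{\infty\}$. It follows that $k-1$ is a power
of $2$, and that exactly $k-2$ involutions of $H$ fix $\infty$.

Hence $k-2$ divides $\nu$, and so $\mu$ divides $k$. As
$\mu\geq k-3>k/2$, we get $\mu=k$ and $q=(k-1)(k-3)$. Then $k-1$ and
$k-3$ are both powers of $2$, which is impossible for $k\geq7$.

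\Subcase{$t=5$, and either $q\equiv1\pmod4$, or $q$ is odd and
$PGL(2,q)\leq G$.}
Then $G$ contains all $q(q+1)/2$ involutions of $PGL(2,q)$ with two fixed
points. Applying Lemma~\ref{inv} to this set, we obtain
\begin{equation}\label{t5}
\sum_gf_g(k-f_g)(k-f_g-2)=\frac{(k)_5}{q-2}.
\end{equation}

Let $k$ be odd. Then each summand is $(k-1)(k-3)$, so $q-2$ divides
$k(k-2)m$. Since $q-2$ is prime to $m$, we have
$R(\mu m+1)=(m+2)(m+4)$ for an odd integer $R$. From $m\geq3$ and
$\mu\geq m+1$ we get $R<3$. So $R=1$, and Remark~\ref{div} gives $m=7$
and $\mu=14$. This violates $m+1\mid\mu(\mu-1)$.

Let $k$ be even. Then each non-zero summand in~\eqref{t5} is
$2(k-2)(k-4)$. So $R(\mu m+1)=(m+1)(m+3)(m+4)$ for an even integer $R$,
and
\[R=12+nm,\qquad R\mu+n=m^2+8m+19.\]
As $m$ and $R$ are even, $n$ is odd. If $n\geq1$, the left side of the
second equation is at least $(m+12)(m+1)+1$, which is too large. So
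either $m=2$ and $n\in\{-1,-3,-5\}$, or $m\in\{4,6,8,10\}$ and $n=-1$.

For $m=4,6$ the number $\mu$ is not an integer. For $m=8,10$ we get
$q=299=13\cdot23$ and $q=1003=17\cdot59$. For $m=2$ we get $k=6$ and
$q=11$, $17$ or $47$. Lemma~\ref{fix}\,(c) excludes $q=17$ with $\ell=7$,
and $q=47$ with $\ell=11$. If $q=11$, then $G=PGL(2,11)$ contains odd
permutations, whereas $\Aut(\D)=M_{12}$ does not.

\Subcase{$t=5$, $q\equiv3\pmod4$, $G\cap PGL(2,q)=N$.}
Here $e$ is odd, so $G=N\rtimes\langle\sigma\rangle$ for a field
automorphism $\sigma$. Let $s$ be the number of orbits of $N$ on $\B$.
They are permuted transitively by $\langle\sigma\rangle$. Hence
$s\mid e$, and every cycle of $\sigma$ on $\B$ has length divisible by
$s$. Since $\sigma$ fixes at least four points, it permutes the $\mu$
blocks through four of them. Therefore $s\mid\mu$.

If $\sigma$ preserves a $5$-subset, then it fixes a block, and $s=1$.
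This is the case unless $\sigma$ has only four fixed points, that is,
unless $p=3$ and $\sigma$ has order $e$. It is then still the case if
$3\mid e$ or $5\mid e$, because $\sigma$ has a cycle of length $3$ or
$5$. Thus
\begin{equation}\label{s}
s>1\quad\text{implies}\quad p=3,\quad\gcd(e,15)=1,\quad s\geq7.
\end{equation}
From $b=s|N|/h$ we obtain
\begin{equation}\label{main0}
2h(q-2)(q-3)=s\,(k)_5.
\end{equation}
In terms of the integer $R=2h\mu/s$, this reads
\begin{equation}\label{main}
R(\mu m+1)=(m+1)(m+2)(m+3)(m+4).
\end{equation}

\smallskip
{\bf Step 1.} \emph{Either $k-i$ divides $h$ for some $i\in\{0,1,2\}$, or
$h\in\{1,2,3,4,12\}$ and $q\not\equiv1\pmod3$.}

\smallskip
Let $C\leq N$ be a cyclic group or a $p$-group with $|C|\geq3$, and let
$\Omega$ be its set of fixed points. There is a subgroup $M\leq N$ which
normalizes $C$ and is regular on $X\setminus\Omega$. For $|\Omega|=1$,
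take the Sylow $p$-subgroup containing $C$. For $|\Omega|=0$ or $2$, take
the normalizer of $C$. It is dihedral of order $q+1$ or $q-1$,
respectively, and it is regular on $X\setminus\Omega$ because the
involutions of $N$ have no fixed points.

Suppose that $C\leq H$ and $|C|+|\Omega\cap B|\geq5$, where
$\Omega\subseteq B$ if $|C|<5$. Let $y,z\in B\setminus\Omega$. The
element of $M$ taking $y$ to $z$ maps $y^C$ to $z^C$ and preserves
$\Omega$. So it maps five points of $B$ into $B$, and lies in $H$. Thus
$M\cap H$ is regular on $B\setminus\Omega$, and the first alternative
holds.

Assume that the first alternative fails. Then $H$ has no cyclic subgroup
and no $p$-subgroup of order at least $5$. Moreover $q\not\equiv1\pmod3$.
Otherwise a subgroup $C$ of order $3$ has two fixed points, and the
previous paragraph applies to the block through $\Omega$ and a regular
orbit of $C$. By Lemma~\ref{dickson}, either $h\in\{1,2,3,4,12\}$, or $H$
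contains a dihedral group $C\langle\tau\rangle$ with $C$ cyclic of order
$3$ or $4$.

In the latter situation $C$ has no fixed point. Indeed, a unique fixed
point would be fixed by the involution $\tau$, and $|C|$ does not divide
$\frac{q-1}2$. So $M$ is dihedral and regular on $X$. Its cyclic
subgroup of index $2$ has two orbits, and $\tau$ interchanges them. Hence
$B$ meets both. If $y,z\in B$ lie in different ones, the element of $M$
taking $y$ to $z$ is an involution. It preserves the set
$y^C\cup z^C\subseteq B$ of size at least $6$, and so lies in $H$.
Therefore $M\cap H$ is regular on $B$, and $k\mid h$, contrary to our
assumption.

\smallskip
{\bf Step 2.} \emph{If $k-i$ divides $h$ for some $i\in\{0,1,2\}$, then
$(q,k)=(11,6)$ or $(23,8)$.}

\smallskip
First let $s=1$. Since $h\geq m+2$, equation~\eqref{main} gives
\[2\mu(\mu m+1)\leq(m+1)(m+3)(m+4).\]
With $\mu\geq m+1$ this forces $m\leq6$, and it leaves only
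\[(m,\mu)=(2,3),\ (2,4),\ (3,4),\ (3,5),\ (4,5),\ (5,6),\ (6,7).\]
The number $q=\mu m+3$ is a prime power congruent to $3$ modulo $4$ only
for $(2,4)$ and $(4,5)$. These are the stated parameters. By
Proposition~\ref{witt} they give the projective groups in parts (3) and
(4) of the Main Theorem.

Now let $s>1$, so that $q=3^e$ with $e\geq7$. The integer $R'=R/(k-i)$ is
at least $2\mu/s$. It satisfies $R'(\mu m+1)=Q(m)$, where $Q(m)$ is
\[m^3+6m^2+11m+6,\quad m^3+7m^2+14m+8\quad\text{or}\quad
m^3+8m^2+19m+12.\]
Let $\gamma$ be the constant term, so $R'\equiv\gamma\pmod m$. If
$R'>\gamma$, then $(m+\gamma)(m^2+m+1)\leq Q(m)$. This forces $m\leq4$
and $q-2\leq280$. If $R'\leq\gamma$, then $\mu\leq6s\leq6e$, and
$q\leq\mu^2\leq36e^2$. Both conclusions are false for $e\geq7$.

\smallskip
We assume from now on that $h\in\{1,2,3,4,12\}$ and
$q\not\equiv1\pmod3$, and derive a contradiction. By Remark~\ref{div},
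\begin{equation}\label{Rn}
R=24+nm,\qquad R\mu+n=m^3+10m^2+35m+50.
\end{equation}
Put $\kappa=288s/h-50$, an even integer. Modulo $m$ we have
$R\mu\equiv24\mu=(12/h)sR\equiv288s/h$. Hence
\begin{equation}\label{mdiv}
m\mid n+\kappa.
\end{equation}
Substituting $\mu=sR/(2h)$ in~\eqref{Rn} shows that $m$ is a root of
\[\varphi(z)=z^3+\Big(10-\frac{sn^2}{2h}\Big)z^2
+\Big(35-\frac{24sn}{h}\Big)z-(n+\kappa).\]

\smallskip
{\bf Step 3.} \emph{The integer $n$ is even and at most $22$. Moreover
$(s,h)\neq(1,12)$, and so $\kappa>0$.}

\smallskip
The right side of~\eqref{main} is divisible by $8$, and $q-2$ is odd. So
$8\mid R$ and $8\mid nm$. If $n$ were odd, then $m$ would be even,
contrary to~\eqref{mdiv}.

Suppose that $n\geq24$. The last two terms of $\varphi(m)$ then add up to
at most $-13m+2<0$, so
\begin{equation}\label{nbound}
sn^2<2h(m+10).
\end{equation}
If $n+\kappa>0$, then $m\leq n+\kappa$, and~\eqref{nbound} gives
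$s(n^2-576)<2h(n-40)$. This is false for $n\geq24$ and $h\leq12$. If
$n+\kappa\leq0$, then $(s,h)=(1,12)$ and $n\in\{24,26\}$. For $n=24$ we
get $m=2$ from~\eqref{mdiv}, contrary to~\eqref{nbound}. For $n=26$ we
get $6m^2-109m-102=0$, whose discriminant $14329$ is not a square.

Thus $n\leq22$. Finally, $(s,h)=(1,12)$ would give $R=24\mu\geq24(m+1)$,
and so $n\geq24$.

\smallskip
{\bf Step 4.} \emph{We have $p=3$.}

\smallskip
Otherwise $s=1$, $h\leq4$ and $\mu m\equiv q\equiv2\pmod3$. In particular
$3\nmid m$. Multiplying $nm\equiv R=2h\mu\pmod3$ by $m$ gives
$n\equiv h\pmod3$.

If $n\leq0$, then $R\leq24$, and~\eqref{Rn} gives
$m^3+10m^2+35m+50\leq288/h$. So $m=2$ and $h=1$. Then~\eqref{main}
becomes $2\mu(2\mu+1)=360$, which has no integer solution.

Hence $2\leq n\leq22$, and fifteen pairs $(h,n)$ remain. In each case
$\varphi$ has exactly one positive root, by Descartes' rule of signs. The
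last column below gives an integer $j$ with
$\varphi(j)<0<\varphi(j+1)$.
\[
\begin{array}{c|r|l|r}
h&n&\varphi(z)&j\\ \hline
1&4&z^3+2z^2-61z-242&8\\
1&10&z^3-40z^2-205z-248&44\\
1&16&z^3-118z^2-349z-254&120\\
1&22&z^3-232z^2-493z-260&234\\ \hline
2&2&z^3+9z^2+11z-96&2\\
2&8&z^3-6z^2-61z-102&11\\
2&14&z^3-39z^2-133z-108&42\\
2&20&z^3-90z^2-205z-114&92\\ \hline
3&6&z^3+4z^2-13z-52&3\\
3&12&z^3-14z^2-61z-58&17\\
3&18&z^3-44z^2-109z-64&46\\ \hline
4&4&z^3+8z^2+11z-26&1\\
4&10&z^3-2.5z^2-25z-32&6\\
4&16&z^3-22z^2-61z-38&24\\
4&22&z^3-50.5z^2-97z-44&52
\end{array}
\]
So the positive root is never an integer, a contradiction.

\smallskip
{\bf Step 5.} \emph{The case $p=3$ does not occur either.}

\smallskip
If $n\leq0$, then $\mu\leq12s/h$, and $q\leq\mu^2\leq1728(s/h)^3$. If
$n>0$, then $m\leq288s/h-28$ by~\eqref{mdiv} and Step~3, and
\[q=\mu m+3\leq\frac sh(11m+12)m+3<11\,\frac sh\,(m+28)^2
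\leq11\cdot288^2\Big(\frac sh\Big)^3.\]
In both cases
\begin{equation}\label{qbound}
3^e<10^6(s/h)^3.
\end{equation}
As $s\mid e$, this gives $e\leq19$. By~\eqref{s} we have $e\neq15$. Also
$e\geq3$, since $v\geq12$. By~\eqref{main0}, the integer $(q-2)(q-3)/s$
divides $(k)_5$. Hence, if a power of a prime $\ell\geq5$ divides this
integer, it divides one of $k-4,\dots,k$.

For $e=3,5,9,11,13$, the number $q-2$ is divisible by the prime power
$25$, $241$, $19681$, $499$, $8093$, respectively. Each of these exceeds
$\sqrt v+\frac72>k$.

For $e=7$ we have $k\leq50$, and $13\cdot19\cdot23$ divides $(k)_5$. The
primes $19$ and $23$ force $k=23$, but $13\nmid(23)_5$.

For $e=17$, inequality~\eqref{qbound} gives $s=17$ and $h\leq3$. So
$(k)_5<1500^5$ by~\eqref{main0}, and $k<1504$. Now $29\mid q-2$ and
$41\cdot193\mid q-3$. Among the seven positive multiples of $193$ below
$1504$, only $1351$ is within distance $4$ of a multiple of $41$. It is
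at distance $12$ from the nearest multiple of $29$, a contradiction.

For $e=19$, inequality~\eqref{qbound} gives $s=19$ and $h=1$.
By~\eqref{main0}, $(k)_5$ lies between $1.4\cdot10^{17}$ and
$1.5\cdot10^{17}$, so $2600<k<2804$. The prime $757$ divides $q-3$, but
it has no multiple strictly between $2271$ and $3028$.

This finishes the case $N=PSL(2,q)$.

\Case{$N=PSL(d,q)$, $d\geq3$, $v=(q^d-1)/(q-1)$.}
Put $j=1$ if $q+1\geq t$, and $j=2$ otherwise. Suppose that $j\leq d-2$.
Choose $t$ points in a $j$-dimensional projective subspace $Y$. For each
hyperplane containing $Y$, the elations with this axis are transitive on
the $q^{d-1}>v/2$ points outside it. By Lemma~\ref{fix}\,(b), the block
through the chosen points lies in all these hyperplanes, hence in $Y$.
So every block lies in a $j$-dimensional subspace. This is impossible,
since $j+2\leq4$ independent points also lie in a block.

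There remain $v=7$ and $(t,v)=(5,13)$. Both are excluded by
Lemma~\ref{par}.

\Case{$N=PSU(3,q)$, $v=q^3+1$.}
We may assume that $q\geq7$ and $q\notin\{8,11,17\}$. The set $X$ is the
Hermitian unital in $PG(2,q^2)$, and the line through two of its points
contains $q+1$ of them. Since $v\geq344$, Lemma~\ref{par}\,(c) gives
$(k)_4<(\sqrt v+2)^4<2(v-2)(v-3)$. By Lemma~\ref{count}, the number of
collinear $4$-subsets of a block is
\[\binom k4\frac{(q-1)(q-2)}{(v-2)(v-3)}<\frac{(q-1)(q-2)}{12}.\]

Choose $B$ through $t$ points of a line $L$. Not all blocks are
collinear, so $B\not\subseteq L$. The homologies in $N$ with axis $L$
form a group of order $w=(q+1)/\gcd(3,q+1)$, which fixes $B$. Its orbits
on $X\setminus L$ are collinear sets of size $w$. Therefore
$\binom w4<(q-1)(q-2)/12$. This fails for $w=q+1$. For $w=(q+1)/3$ it
implies $(q-5)(q-8)<162$, and so $q\in\{8,11,17\}$, a contradiction.

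\Case{$N=Sz(q)$ or $Re(q)$.}
We may assume that $q\geq27$. We have $G=N\rtimes\langle\sigma\rangle$
for a field automorphism $\sigma$, which fixes at least five points. So
$\sigma$ fixes a block, and $N$ is block-transitive. The set $\I$ of all
involutions of $N$ satisfies
\begin{align*}
|\I|&=(q^2+1)(q-1),&f&=1&&\text{for }Sz(q),\\
|\I|&=q^2(q^2-q+1),&f&=q+1&&\text{for }Re(q).
\end{align*}
In both cases $|\I|(v-f)=|N|$. With $H=N_B$, inequality~\eqref{invineq}
and Lemma~\ref{par}\,(c) yield
\[\frac{|\I\cap H|}{|H|}\geq\frac{v-f-2}{(m+1)(m+3)}
>\frac{v-f-2}{(\sqrt v+\frac32)^2}>\frac78.\]
Let $g\in\I\cap H$. More than half of the elements $y\in H$ satisfy
$y^2=(gy)^2=1$, and these commute with $g$. So every involution of $H$ is
central, and $H$ is an elementary Abelian $2$-group. The same inequality
shows that $|H|>8$.

This is impossible in $Re(q)$, whose Sylow $2$-subgroups have order $8$.
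In $Sz(q)$, an element of order $4$ has a $4$-cycle and a fixed point. It
therefore fixes a block, again a contradiction.

\Case{$N=Sp(2d,2)$, $v=2^{2d-1}\pm2^{d-1}$.}
We may assume that $d\geq5$. Identify $X$ with the set of zeros of a
non-degenerate quadratic form on $V=V(2d,2)$, in such a way that the
stabilizer of the zero vector is the orthogonal group in its natural
action. Let $E$ be a non-degenerate $4$-dimensional subspace. The group
$O(E^\perp)$ fixes $E$ pointwise. By Witt's extension theorem, its orbits
on $X\setminus E$ have length at least $2^{2d-5}-2^{d-3}-1>\sqrt v$. By
Lemma~\ref{fix}\,(b), every block with $t$ points in $E$ is contained in
$E$.

If $E$ is of minus type, then $|E\cap X|=6$, and so $k\leq6$. If $E$ is
of plus type, then $|E\cap X|=10$. The blocks in $E$ then form a
non-trivial Steiner $t$-design on $10$ points, which Lemma~\ref{par}
does not allow.

\Case{$G$ as in {\rm(B)(6)}, $v\in\{11,12,23,24\}$.}
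By Lemma~\ref{par}, the triple $(t,v,k)$ is one of
\[(4,11,5),\ (5,12,6),\ (4,23,5),\ (4,23,7),\ (5,24,6),\ (5,24,8).\]
In $M_{23}$ and $M_{24}$, the pointwise stabilizer of $t$ points has
orbits of lengths $3$ and $16$ on the other points, so $k=t+3$. By
Proposition~\ref{witt}, $G=M_v$ thus leads to the four designs of the
Main Theorem.

If $G=PSL(2,11)$ and $v=11$, then $|G_B|=660/66=10$. But a Klein
four-subgroup preserves some $4$-subset and so fixes a block, a
contradiction.

If $G=M_{11}$ and $v=12$, then $|G_B|=7920/132=60$. A subgroup $A_6$ of
$G$ fixes no point, as $360\nmid660$, so it has an orbit $O$ of length
$6$. Let $U\cong A_5$ be the stabilizer in $A_6$ of a point $y\in O$.
Then $U$ fixes no other point. Indeed, two-point stabilizers in $G$ have
order $60$ and are transitive on the other ten points, whereas $U$ has an
orbit of length $5$. The block through $O\setminus\{y\}$ is
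$U$-invariant, so it equals $O$. Its stabilizer contains $A_6$, a
contradiction.

\medskip
All cases have now been treated, and the Main Theorem is proved.\qed

\end{document}
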